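# Compacting Sliding Cubes Without Amortization

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the sliding cube model, a connected set of grid cubes changes shape by moving one cube at a time. Kostitsyna et al. showed that any configuration can be compacted with a total number of moves proportional to its sum of coordinates. They asked whether a similar bound can hold for each cube separately. We show that it can, and without the additive term that their question allows. In every dimension $d\ge2$ and for every cell $o$, we reach a canonical compact shape around $o$ in place, while the cube that starts at $c$ makes $O(\|c-o\|_1+1)$ moves. A second algorithm reaches the same shape with a total number of moves that is within a constant factor of the optimum on every instance.

## 1 Introduction

A modular robot is built from many identical units, which change the shape of the robot by moving along one another. Plans for such a change are usually judged by their total number of moves. But each unit has its own motor and suffers its own wear, so it also matters how the moves are distributed.

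We work in the *sliding cube model*. The units are cubes of a grid. A cube may slide along two other cubes or turn around the edge of one, provided that the remaining cubes stay connected. Connectivity is what makes it hard to share the work: a long, thin configuration may have only a few movable cubes, all far from where they are needed.

Dumitrescu and Pach [7] showed that in the plane $O(n^2)$ moves transform any configuration of $n$ squares into any other. Akitaya et al. [3] gave an algorithm in which each square makes $O(P)$ moves, where $P$ is the perimeter of the bounding box. In higher dimensions, Abel et al. [1] obtained $O(n^2)$ moves in total. Kostitsyna et al. [8] compact a configuration $\mathcal C$ with nonnegative coordinates in $O(\sum_{c\in\mathcal C}\|c\|_1)$ moves. Akitaya, Korman, and Stock [6] extended this bound to reconfiguration between two such configurations in three dimensions.

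These sum-of-coordinates bounds are amortized: a few helper cubes may travel very far on behalf of the others. Kostitsyna et al. therefore ask whether each cube $c$ can be limited to $O(\|c\|_1+a)$ moves, where $a$ is the average of $\|c\|_1$ over the input. The bounds are also optimal only in the worst case. It is noted in [6] that no approximation algorithm is known, and for arbitrary targets in three dimensions, minimizing the number of moves is log-APX-hard [4].

**Results.** Fix a dimension $d\ge 2$ and any cell $o$. We define a canonical compact configuration $\mathcal Q$ around $o$ and prove the following.

- The configuration $\mathcal Q$ can be reached so that the cube starting at $c$ makes $O(\|c-o\|_1+1)$ moves (Theorem 11). This answers the question of [8], with a constant in place of $a$.
- Any configuration can be turned into any other of the same size so that a cube that starts at $s$ and ends at $t$ makes $O(\|s-o\|_1+\|t-o\|_1+1)$ moves (Corollary 12).
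- The minimum total number of moves needed to reach $\mathcal Q$ is $\Theta(E)$, where $E$ is the cost of a cheapest $L_1$-matching between the input and $\mathcal Q$ (Theorem 13). The proof gives a constant-factor approximation algorithm.

Summing the first two bounds recovers the asymptotic bounds of [8] and [6]. The free choice of $o$ can improve even these sums. For a solid cube of side $n^{1/3}$ with six straight arms of length $n^{2/3}$, the sum is $\Theta(n^{4/3})$ from the center, but $\Theta(n^{5/3})$ from every corner of the bounding box.

Our algorithms are in-place in the constant-distance sense of [1]. They do not meet the stricter requirement that only one cube leaves the bounding box.

**Additional related work.** A parallel schedule bounds the moves of every cube by its makespan. The known makespans are $O(P)$ in the plane [5] and $O(A+h)$ in three dimensions [4], where $A$ is the area of the projection of the input and $h$ is its height. These bounds do not depend on the position of the individual cube.

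We build on several earlier ideas. Teams of constantly many helpers appear in [2, 6, 8]. Lowering a horizontal cluster in post-order, and afterwards returning cubes to the leaves, comes from [6]. Lemma 1 is a variant of the teleportation lemma of [4], without its condition on extended faces, and we prove it directly. Lemma 3 uses the classical generation of sliding-puzzle permutations by 3-cycles [9]. The main new ingredient is a way to keep replacing the helpers, so that a team can tour the whole configuration while no cube makes more than $O(1)$ moves.

## 2 Preliminaries

Constants may depend on $d$. A *cell* is a point of $\mathbb Z^d$. We write $|\cdot|$ for the $L_1$ norm, measure distances in this norm, and write $B(p,r)$ for the ball of radius $r$ around $p$. A *direction* is one of the $2d$ vectors of norm one. A *monotone path* is a shortest grid path. The *height* $z$ of a cell is its last coordinate, and a *column* is a line parallel to the last axis. Statements about heights apply to the other directions by symmetry.

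A *configuration* is a finite connected set of at least two cells, each holding a cube. We write $X+u$ and $X-u$ for adding and removing a cell. Let $c,p,q,c'$ be a 4-cycle of the grid with $c\in X$ and $X-c$ connected.

- If $p,q\in X$ and $c'\notin X$, then $c$ can *slide* to $c'$.
- If $p\in X$ and $q,c'\notin X$, then $c$ can make a *convex transition* to $q$.

Both moves are reversible. We write $X\leftrightarrow X'$ if a sequence of moves turns $X$ into $X'$. A target prescribes only a set of cells, but we count the moves of each physical cube.

The input consists of a configuration $\mathcal C$ of $n$ cubes, a cell $o$, and a box $\Omega$ that contains both. We require all sides of $\Omega$ to be at least a constant $\beta$; a thin bounding box is padded to this size. A sequence of moves is *in-place* if at all times only $O(1)$ cubes are outside $\Omega$, each within distance $O(1)$ of it.

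Following [8], a set is *finished* if, with every cell $c$, it contains the box spanned by $o$ and $c$. Order the cells of $\Omega$ by $\|c-o\|_\infty$, then by $|c-o|$, and then lexicographically. The *canonical configuration* $\mathcal Q$ consists of the first $n$ cells. It is finished.

Besides Hall's theorem, we use three known facts.

- Any two configurations of the same size can be reconfigured into each other [1, 7]. We need this only for $n=O(1)$.
- The edges of a $k$-regular bipartite multigraph split into $k$ perfect matchings (König).
- If two sets of size at least three intersect, then their alternating groups generate the alternating group of their union.

## 3 Algorithm

The plan is to sweep a hyperplane toward $o$ from each of the $2d$ directions, stacking on it the cubes that it has passed. Each step of a sweep will cost $O(1)$ moves for every cube at or beyond the hyperplane, up to a constant margin, and nothing for the other cubes. To achieve this, we draw helpers from solid boxes of constant size, called *depots*, which we build in advance near all local extrema. We first develop the local moves that the helpers need.

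**Local moves.** A connected group of cubes on which nothing else depends can be rearranged freely.

**Lemma 1.** *Let $Y$ be a configuration, let $A\subset Y$ be nonempty and connected, and let $S$ be a component of $Y\setminus A$. If $u$ and $v$ are empty cells adjacent to $S$, then $Y+u\leftrightarrow Y+v$. Only the cubes of $S+u$ move, and the number of moves is bounded in terms of $|S|$.*

*Proof.* By adding the other components to $A$, assume that $A=Y\setminus S$. Write $u\sim v$ if $Y+u\leftrightarrow Y+v$ without moving $A$. Choose $a\in S$ adjacent to $A$. We use induction on $|S|$, and then on the number of components of $Y-a$. Each step uses the induction hypothesis a bounded number of times, which bounds the number of moves. By induction, the empty neighbors of any one component of $S-a$ are equivalent.

*Case 1: $Y-a$ is connected.* For every empty neighbor $u$ of $S$ we find a cell $u'\sim u$, adjacent to $Y-a$, with the following property:

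$(*)$ Every empty neighbor $w$ of $Y-a$ satisfies $w\sim u$ or $Y-a+w+u'\leftrightarrow Y+w$.

Applying $(*)$ to $u$ with $w=v'$, and to $v$ with $w=u'$, then gives $u\sim v$.

If $u$ is adjacent to a component $K$ of $S-a$, take $u'=u$. Either $w$ is adjacent to $K$, so that $w\sim u$, or induction for $K$ in $Y-a+w$ transfers a cube from $u$ to $a$.

Otherwise $u=a+f$ for a direction $f$. Suppose that $a+g\in Y$ for some $g\perp f$. If $u+g\in Y$, take $u'=u$, which can slide to $a$. If not, then $u$ can slide to $u'=u+g$, and $u'$ has a convex transition to $a$ unless $w=u$.

If there is no such $g$, then $a-f$ is the only neighbor of $a$ in $Y$. Take any $g\perp f$. If $u+g$ is empty, a convex transition shows $u\sim a+g$. Otherwise we get the same by sliding $a$ to $a+g$ and then $u$ to $a$. We may thus replace $u$ by $a+g$, to which the previous paragraph applies.

*Case 2: $Y-a$ is disconnected.* Then some component $H$ of $S-a$ is also a component of $Y-a$. Let $a+f\in H$.

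Suppose first that no direction $g\perp f$ has $a+g\in Y\setminus H$. Then $a-f\in A$ and $H=S-a$. An empty cell $a+g$ is either adjacent to $H$, or a cube there can slide to $a+f+g$, which is adjacent to $H$. So all empty neighbors of $S$ are equivalent.

Now let $g\perp f$ with $a+g\in Y\setminus H$. The cell $q=a+f+g$ is empty, since it would otherwise join $H$ to $a+g$. It suffices to show $v\sim q$ for each empty neighbor $v$ of $S$ that is not adjacent to $H$.

Choose $t\in H$ such that $H-t$ is connected and contains $a+f$; if $|H|=1$, take $t=a+f$. Put $Y'=Y-t+q$. Then $Y+v\leftrightarrow Y'+v$, by induction for $H-t$, or by one slide if $|H|=1$. The component of $Y'\setminus A$ containing $a$ has at most $|S|$ cubes and is adjacent to both $v$ and $t$. Moreover, $Y'-a$ has fewer components than $Y-a$. Induction gives $Y'+v\leftrightarrow Y'+t=Y+q$. ∎

Next we push a cube out of a solid ball, whatever the surroundings of the ball are.

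**Lemma 2.** *Let a configuration $X$ contain $B(p,r)$, where $r\ge1$, and let $v$ be an empty cell at distance $r+1$ from $p$. If $r\le2$, assume that $X$ also contains $B(p',r)$ for two neighbors $p'$ of $p$. If $r=1$ and $v-p$ is not axis-parallel, assume further that $X$ contains $p'+2e$ for both neighbors and all directions $e$.*

*Then $X\leftrightarrow X-p+v$. Only cubes of $B(p,r)$ move, and the number of moves is bounded in terms of $r$. Any one cube $x$ for which $x-p$ has two coordinates of absolute value at least two can be kept still.*

*Proof.* Let $p=0$. Choose a monotone path from $0$ to $v$ with first step $f$. If $v$ is not on an axis, let its second step be a direction $g\perp f$. Otherwise let $g\perp f$ be arbitrary. If the path passes through $x$ and continues to $x+e$, reroute it through $x+e-e'$, where $e'\perp e$ is a direction with $x\cdot e'\ge2$. That cell is not on an axis, so the first two steps can still be chosen perpendicular. Let $R$ be the path without $v$.

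We choose two directions $h,h'$ that are not steps of the path. For $r\ge3$, take $-g$ and $-f$. For $r\le2$, take the two given neighbors; if one of them were a step, then $v$ would lie in its ball. One of the two directions, say $h$, is perpendicular to $f$. By assumption, $X\setminus R$ contains $e+h$ for every direction $e\perp h$, and likewise for $h'$. It also contains $2f+h$ if $v$ is not on an axis.

We claim that all cubes of $X\setminus R$ of norm at most $r+1$ are connected in $X\setminus R$. Every direction other than $h,h'$ is perpendicular to one of them, and is joined to it through their sum. The cells $h$ and $h'$ are joined directly in this way, or via $-f$ if they are opposite. This connects the cubes of norm one.

A cube off the axes has two neighbors of smaller norm, and at most one of them is in $R$. A cube of norm at least two on an axis has one such neighbor. That neighbor is outside $R$, unless the cube is $2f$ and $v$ is off the axes. In that case we use the path $2f,\,2f+h,\,f+h,\,h$. The claim follows.

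The claim covers all neighbors of $R$, so $X\setminus R$ is connected. Apply Lemma 1 with $Y=X-p$ and $S=R-p$. ∎

We call this operation *emitting* $v$, and its reverse *absorbing* $v$. Emitting leaves a *hole* at $p$. The same argument with $R=\{0,f\}$ shows that if $X\supseteq B(p,3)$, then $X$ stays connected when $p$ and one of its neighbors are removed. Hence a hole can be moved by slides through the interior of a solid region.

**Permuting cubes.** Call a set of $O(1)$ physical cubes *flexible* if every even permutation of it can be performed in $O(1)$ moves, with all other cubes returning to their cells. Flexibility is unaffected by $O(1)$ moves, since we can undo the moves, permute, and redo them. The union of two intersecting flexible sets of size at least three is flexible.

**Lemma 3.** *For every constant $\mu$ and every sufficiently large constant $r$, the following holds. If a configuration $X$ contains $B(p,r)$, then in $X-p$ the cubes within distance $r+\mu$ of $p$ form a flexible set.*

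*Proof.* Let $p=0$. Call a cell *deep* if the ball of radius five around it is full, apart from the hole that we are moving. At a deep cell, moving the hole around a 4-cycle performs a 3-cycle of cubes. These 3-cycles show that the neighbors of the hole form a flexible set. When the hole moves to an adjacent deep cell, one cube is its neighbor both before and after. So all cubes that are adjacent to the hole during a bounded walk through deep cells form a flexible set.

It suffices to link each cube $x$ with $|x|\le r+\mu$ in this way to a cube that is initially adjacent to $0$. If $|x|\le r-5$, we simply walk the hole toward $x$.

Otherwise take a cell of norm $r-9$ on a monotone path from $0$ to $x$. Changing two of its coordinates by at most two each, we obtain a cell $q$ such that $x-q$ has two coordinates of absolute value at least two. We have $r-13\le|q|\le r-5$ and $|x-q|\le\mu+13$. Fix a monotone path $\Pi$ from $q$ to $0$ and a direction $e$ with $e\cdot q\le0$.

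We fill the empty cells of $B(q,\mu+18)$ in order of distance from $q$, emitting each from a ball centered at $q$ while $x$ is kept still. Before each emission, we put the current hole into storage. It travels along $\Pi$ to $0$, and then in direction $e$ to the farthest unused cell among $10e,20e,\dots,10Ne$, where $N=|B(q,\mu+18)|$. For large $r$, the stored holes are far from the ball around $q$, and all these walks use only deep cells.

The last hole can now walk through deep cells from $0$ to a neighbor of $x$. The walks used at most two of the $2d\ge4$ neighbors of $0$, so some cube adjacent to $0$ has never moved. It is thereby linked to $x$. ∎

**Sharing the work.** The next lemma lets us replace cubes that have done their share.

**Lemma 4.** *Let $X_0,\dots,X_J$ be sets of $n$ cells, where $X_{j-1}$ and $X_j$ agree outside a window $Z_j$ of at most $k$ cells. A thread is a sequence of cells $\theta(j)\in X_j$ such that $\theta(j-1)=\theta(j)$ unless both lie in $Z_j$. Suppose that:*

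- *each step $j$ owns two threads, which lie in $Z_j$ before and after that step;*
- *no two of these $2J$ threads ever share a cell;*
- *each thread lies in the window during at most $m$ steps.*

*Then there are bijections $X_{j-1}\cap Z_j\to X_j\cap Z_j$, each of a prescribed parity, such that a cube that follows them lies in the window during at most $2m+k$ steps.*

*Proof.* Call an occupied cell *ordinary* if it is on no thread. Each window has equally many ordinary cells before and after its step. For each ordinary cell in $Z_i$ after step $i$, draw an arc from $i$ to the next step whose window contains that cell. This leaves half-arcs for cells that are in their first or last window. There are equally many of both kinds, and we join them in pairs arbitrarily.

Add loops until all in-degrees and out-degrees equal $k$. By König's theorem, we can color the arcs with $1,\dots,k$ so that each color enters and leaves each step exactly once. Delete the added loops. The arcs entering and leaving step $j$ then have the same colors $c_1<\dots<c_g$.

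The cube that enters by color $c_i$ leaves by color $c_{i+1}$ if $i<g$. The cube that enters by $c_g$ takes over the first thread of $j$, whose previous cube leaves by $c_1$. All other cubes on threads follow their threads. If the parity is wrong, we exchange the cubes that end up on the two threads of $j$.

Colors increase while a cube is ordinary, so it enters at most $k$ windows as an ordinary cube. A cube that takes over a thread stays there, since each thread has only one owner. Thus every cube follows at most two threads. ∎

**Tours.** We now show that a walker can be allowed to add and remove cubes at will. Fix a constant $\rho\ge1$. A *tour* consists of configurations $Y_0,\dots,Y_T$ and a walk $x_0,\dots,x_T$, whose consecutive cells are equal or adjacent, such that:

- all $Y_t$ contain a common box, the *depot*, and $x_0=x_T$ is a central cell of it;
- $x_t$ is within distance $\rho$ of $Y_t$, and $Y_{t+1}$ differs from $Y_t$ at most in $x_t$;
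- $|Y_0|=|Y_T|=n$ and $n-O(1)\le|Y_t|\le n+\rho$.

A *round* is a sequence of tours with disjoint depots, each starting from the configuration in which the previous one ends. We require that its walks visit each cell $O(1)$ times in total, and that each visited cell is within distance $\rho$ of every configuration of the round.

**Lemma 5.** *For every $\rho$ there is a constant $\beta(\rho)$ such that the following holds if all depots have sides at least $\beta(\rho)$.*

1. *For every tour, $Y_0$ can be reconfigured into $Y_T$ in $O(T)$ moves.*
2. *The first configuration of a round can be reconfigured into its last with $O(1)$ moves per cube.*

*All moves occur within distance $O(1)$ of the walks, and the configuration always differs from some $Y_t$ in $O(1)$ cells.*

*Proof.* Put $\sigma=\rho+4$ and $\mu=2\sigma+1$. Let $r\ge3\sigma$ be large enough for Lemma 3. Let $H$ be the set of cells of $B(x_0,R)$ whose coordinates are all even, where $R\ge r$ is so large that $|H|\ge2|B(0,r)|+\rho$. Take $\beta(\rho)=2R+5$. Then $H$ lies in the interior of the depot, and $Y'_t=Y_t\setminus H$ is connected.

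Pad the tour with $R-r$ stationary steps at both ends. Put $D_t=B(x_t,r_t)$, where $r_t$ decreases from $R$ to $r$ during the first padding, increases to $R$ during the last, and equals $r$ in between. Put $D_{T+1}=D_T$. Of two consecutive balls, each cell of one is in or adjacent to the other. Moreover,
$$|Y'_t\cup D_t\cup D_{t+1}|\le n. \tag{1}$$
During the padding this holds because the balls lie in the depot, and otherwise it follows from the size of $H$.

*Part 1.* We maintain a solid tube $D_i\cup\dots\cup D_t$, which from the first emission onward has one hole. Let $X^+$ be the current configuration together with the hole, if there is one. A cell of $X^+$ is a *leftover* if it is outside $Y'_t\cup D_i\cup\dots\cup D_{t+1}$. The invariant is:

> $X^+$ contains $Y'_t\cup D_i\cup\dots\cup D_t$, and every leftover is adjacent to $D_i$.

It holds initially with $i=t=0$. Since $D_t$ meets $Y'_t$, it implies that $X^+$ is connected, even after removing a leftover.

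To advance $t$, we fill the cells $v\in D_{t+1}\setminus X^+$ one at a time. If there is a hole, it is at $x_t$, and we first perform a *pass*:

- While there is no leftover, increase $i$. This preserves the invariant. By (1) it stops with $i\le t$, because $|X^+|=n+1$.
- Slide the hole back along $x_t,x_{t-1},\dots,x_i$, and absorb a leftover into $D_i$.

Then we emit $v$ from $D_t$. When $D_{t+1}$ is full, we slide the hole, if any, to $x_{t+1}$ and increase $t$. The invariant survives because $Y'_t$ changes only inside $D_t$. At the end $X^+\supseteq Y'_T\cup D_T=Y_T$. If there is a hole, one more pass removes the single extra cell.

Call a slide of the hole from $x_s$, an emission from $D_s$, or an absorption into $D_s$ an *event at $s$*. We include trivial slides between equal cells. Each event takes $O(1)$ moves, and we claim that there are $O(1)$ events at each $s$.

Only the passes need an argument. A pass with $i\le s\le t$ absorbs a cell $u$ outside $Y'_t\cup D_s\cup\dots\cup D_{t+1}$. Since the tube reached $s$, all emissions and all changes to $Y'$ have occurred inside these balls. So $u$ already belonged to $X^+\setminus Y'_s$ at that time, and it has not been refilled since. That set had $O(1)$ cells. This proves the claim and Part 1.

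*Part 2.* Concatenate the events of all tours. Let $L$ be a large constant, and call a pass *long* if it has at least $L$ events. Cut the sequence after every long pass and after every tour. Subdivide the pieces into *chunks* of between $L$ and $O(L)$ events, keeping each short pass together with the emission that follows it. The only exception is that the last piece of a tour may have fewer than $L$ events. It then forms one *short chunk*, which includes an event at the center of the depot.

The *window* of a chunk is the union of the balls $B(x_s,r_s+\mu)$ over its events. The cubes in the window form a flexible set, by induction over the events. Indeed, an event at $s$ only rearranges cubes within its own ball, and Lemma 3 applies to that ball just before or just after the event. The index of each event differs by at most one from that of an earlier event of the chunk, so its ball shares a cube with the earlier balls.

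Hence, in $O(1)$ moves, we can execute the chunk so that it realizes any bijection of the right parity on its window. All cubes outside the window return to their cells.

It remains to find threads. Choose a maximal set of visited cells at pairwise distance more than $2\sigma$, and call its elements *stations*. At all times there is a cube within distance $\rho+1$ of each station, and hence there are four cubes within distance $\sigma$. Between chunks, list the four occupied cells nearest to the station, breaking ties by a fixed rule.

These cells form four threads. They change only if a cell within distance $\sigma$ of the station changes, and then they all lie in the window, by the choice of $\mu$. Threads of different stations are disjoint, and each thread meets $O(1)$ windows.

A chunk with at least $L$ events has events within distance $2\sigma$ of $\Omega(L)$ stations. A station is this close to only $O(1)$ events. The hidden constants do not depend on $L$. So for large $L$, Hall's theorem assigns distinct nearby stations to these chunks, and each chunk owns the first two threads of its station. A short chunk owns the last two threads of a station within distance $2\sigma$ of the center of its depot. These stations are distinct because the depots are disjoint. Since $r\ge3\sigma$, all owned threads lie in the windows of their owners.

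By Lemma 4, each cube lies in $O(1)$ windows, so it rests in $O(1)$ cells between chunks. Each cell is within constant distance of only $O(1)$ windows. Hence each cube makes $O(1)$ moves. ∎

**The first depot.** Tours need a depot, which the input may lack.

**Lemma 6.** *Let $b\ge\beta(1)$ be a constant, let $\Omega$ have sides at least $b$, and let $n$ be sufficiently large. Then $O(1)$ moves turn $\mathcal C$ into a configuration in $\Omega$ that contains a box of side $b$.*

*Proof.* Cut a subtree $S$ of large constant size off a spanning tree of $\mathcal C$, so that $A=\mathcal C\setminus S$ is connected and nonempty. Let $s$ be the root of $S$, and let $P=(p_{-3},\dots,p_3)$ be a simple path in $S$ with $p_{-3}=s$. We list cells in the following order:

1. the path $P$;
2. the balls $B(p_i,1)$ for $|i|\le3$;
3. the cells $p_i+2e$ for $|i|\le2$ and all directions $e$;
4. the balls $B(p_i,2)$ for $|i|\le1$;
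5. the ball $B(p_0,db)$, by increasing distance from $p_0$.

Let $X$ be the current configuration, let $v$ be the first empty cell on the list, and let $F$ be the set of cells before it. Among the remaining cells of $S\setminus F$, let $u$ be farthest from $s$ in the original graph on $S$. It exists if $|S|$ exceeds twice the length of the list.

We will replace $u$ by $v$. Because cells are removed farthest first, every remaining cell of $S\setminus F$ keeps its shortest paths to $s$. As $F$ is connected and contains $s$, the set $X-u$ is connected.

If $v$ is in group 2, Lemma 1 with the fixed set $A$ gives $X\leftrightarrow X-u+v$. Otherwise the earlier groups provide the hypotheses of Lemma 2 for a center $p\in P$, and we emit $v$. That lemma also applies to $X-u$, so $X-u-p+v$ is connected. The cells $u$ and $p$ are not adjacent, and are joined by a path outside $A$. Lemma 1 therefore transfers a cube from $u$ to $p$.

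Once the list is full, $B(p_0,db)$ contains a box $D\subseteq\Omega$ of side $b$ with $p_0\in D$. We finish with a tour of constant length from the depot $D$. It first peels the configuration down to $A\cup P\cup D$, and then adds cells of $S$ until there are $n$ cubes again. ∎

**Virtual schedules.** It is convenient to let cubes overlap. A *virtual schedule* moves $n$ virtual cubes, which start on the cells of a configuration and may later share cells. The set of cells they occupy is the *support*, and it must be connected after each virtual move.

A *guide* walks on the support. In a virtual move, it carries one virtual cube along a path whose cells, except possibly the last, are in the support. The route of the guide is a sequence of closed walks. Each starts at the center of a depot that stays in the support throughout.

**Lemma 7.** *A virtual schedule yields a sequence of tours with $\rho=1$, one for each closed walk. They visit each cell $O(1)$ times per visit of the guide. Their configurations contain the current support. Each cube lies on the trajectory of a virtual cube, and the rest of that trajectory, up to the virtual cube, is occupied.*

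In particular, if the virtual cubes end in distinct cells, then the last configuration equals the last support.

*Proof.* Give each virtual cube a real cube that lags behind on its trajectory. Call the part of the trajectory between the two a *trail*. We keep all trails occupied by real cubes. The configuration is then connected, because every trail ends in the support.

Suppose a virtual cube is carried to $v$. If $v$ is occupied, nothing changes. Otherwise, reassign its real cube to $v$. If the cell that this frees is on some trail, advance the real cube of that trail to the freed cell, and repeat. Trails shrink, so this ends with a freed cell $u$ that is on no trail.

The net effect is to add $v$ and remove $u$. The tour follows the guide and adds $v$. It then walks to $u$ along the pieces of trail just consumed, removes $u$, and returns. Each piece of a trajectory is consumed only once. ∎

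An edge between two virtual cubes is *short* if they lie in equal or adjacent cells.

**Lemma 8.** *Let $G$ be a connected graph of bounded degree on the virtual cubes, all of whose edges are short. Let $K$ be a component of the subgraph induced by the cubes above height $\ell$. Starting and ending at any given cube of $K$, the guide can bring all cubes of $K$ vertically down to height $\ell$, after which all edges are short again. It visits a cube of initial height $z$ only $O(z-\ell)$ times, and it uses only cells between $K$ and its projection.*

*Proof.* Follow an Euler tour of a spanning tree of $K$. On first meeting a component of the cubes above height $\ell+1$, bring it down to height $\ell+1$ recursively. Now $K$ is flat, and each edge that leaves $K$ goes straight down.

Make two more Euler tours. In post-order, carry each cube to the cell below its parent, and the root to the cell below itself. Then, in pre-order, carry each cube to the cell below its position at height $\ell+1$. The tree edges and the edges leaving $K$ stay short throughout, so the support stays connected. A cube of height $z$ takes part in $z-\ell$ levels of the recursion. ∎

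**Supplying the peaks.** A *small depot* is a box of side $\beta_0=\beta(3)+2$. A configuration is *supplied* in direction $e$ if each of its cubes $c$ is joined to a small depot in the configuration by a path of cubes $y$ with $y\cdot e\ge c\cdot e-\lambda$. Here $\lambda$ is a constant that depends only on $d$.

**Lemma 9.** *There is a constant $\beta_1\ge\max(\beta_0,\beta(1))$ such that the following holds. A configuration in $\Omega$ that contains a box of side $\beta_1$ can be made supplied in all $2d$ directions, in place and with $O(1)$ moves per cube. The result lies in $\Omega$ and still contains that box.*

*Proof.* We treat the directions in turn and describe the upward one. Let $X$ be the current configuration. Call the large box and the small depots built for earlier directions *protected*.

Put $\Lambda=\beta_0^d+1$. A *peak* is a component of $X\cap\{z>\ell\}$, for some $\ell$, whose highest cube has height exactly $\ell+\Lambda$. Distinct peaks are disjoint and nonadjacent, since otherwise the one with the smaller $\ell$ would contain the other.

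Every cube $c$ is joined to a peak by a path above height $z(c)-\Lambda$, and that peak also lies above this height. Indeed, the component of $c$ above that height either is a peak or contains a higher cube, from which we continue.

The guide starts in the large box and follows an Euler tour of $X$. Using Lemma 8, it flattens every peak that meets no protected box. Such a peak is not all of $X$, so it has cubes at each of its $\Lambda$ heights and rests on a cube at height $\ell$. Its spanning tree has at least $\Lambda-1$ vertical edges. Its projection therefore lies in $\Omega$ and has at least $\beta_0^d$ cubes to spare.

In a second Euler tour, the guide uses the spare cubes of each flattened peak to fill a small depot in $\Omega$ that meets its projection. It leaves a cube on every cell of the projection, so the support only grows.

The guide visits each cell $O(1)$ times. Every cell that it visits stays within distance $O(\Lambda)$ of the support. Lemma 7 thus gives a round with $\rho=O(\Lambda)$. This value does not depend on $\beta_1$, so we can take $\beta_1\ge\beta(\rho)$ and apply Lemma 5.

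Let $\psi$ map each cube of $X$ to its cell after the flattening. It maps paths to paths, displaces cubes by at most $\Lambda$, and fixes the protected boxes. The new configuration contains $\psi(X)$ and the new depots. By Lemma 7, each of its cubes is joined to $\psi(X)$ by a path of length $O(1)$.

Every peak has received a depot or meets a protected box, so the result is supplied upward. Applying $\psi$ to the old paths shows that it is still supplied in the earlier directions, with $\lambda$ increased by a constant. ∎

We now fix $\beta=3\beta_1$.

**Compression.** Let $\Gamma_\ell(X)$ arise from $X$ by replacing, in each column, the cubes of height at least $\ell$ by equally many cubes at heights $\ell,\ell+1,\dots$. This set contains the image of $X$ under the map $z\mapsto\min(z,\ell)$, and all its cubes are joined vertically to that image. It follows that:

- $\Gamma_\ell(X)$ is connected;
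- each box in $X$ survives, lowered if necessary so that its bottom has height at most $\ell$;
- if $X$ is supplied in a direction other than upward, then so is $\Gamma_\ell(X)$.

For the last point, descend to the image and follow the image of the old path.

**Lemma 10.** *Let $X\subseteq\Omega$ be supplied upward, and let $\ell_0$ be a height that occurs in $\Omega$. Then $X$ can be reconfigured in place into $\Gamma_{\ell_0}(X)$ so that a cube starting at height $z$ makes $O(\max(z-\ell_0,0)+1)$ moves.*

*Proof.* For $\ell$ decreasing to $\ell_0$, we turn $\Gamma_{\ell+1}(X)$ into $\Gamma_\ell(X)$ by one round with $\rho=3$. The round will stay above height $\ell-O(1)$. A cube that starts at height $z$ then does not move until $\ell\le z+O(1)$, and makes $O(1)$ moves in each remaining round. This gives the bound.

A *base* is a component of the cubes of $\Gamma_{\ell+1}(X)$ at height $\ell+1$. All higher cubes are stacked on bases, and the columns of a base touch other columns only at heights up to $\ell$. We write $(x,j)$ for the cell of column $x$ at height $j$. To lower a base, take a rooted spanning tree of its columns and proceed as follows.

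**(a)** Process the columns $x$ in post-order. If $(x,\ell)$ is empty, move the top cube of $x$ there. Then, if $x$ has a parent $y$ and $(y,\ell)$ is empty, *lend* the top cube of $x$ to $(y,\ell)$. Here "top cube" refers to the cubes of height at least $\ell$.

**(b)** Process the columns in pre-order. If $x$ has lent a cube to its parent $y$, move the top cube of $y$ to the lowest empty cell of $x$ of height at least $\ell$.

The configuration is connected after each column is processed. In (a), the unprocessed columns are connected at height $\ell+1$. A column $y$ with a processed child has $(y,\ell)$ occupied from then on. The cubes of a processed column $x$ stand on $(x,\ell)$, which is adjacent to that cell of its parent. Only a leaf can lose all its cubes of height at least $\ell$, and only if $(x,\ell)$ was originally empty. Original cubes of height at most $\ell$ never move.

In (b), a column is repaid before it repays, so $(y,\ell)$ stays occupied. In the end each column has its original number of cubes, stacked from height $\ell$. No column ever exceeds its original top or loses more than its top two cubes.

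To organize this as a round, consider the components of $\Gamma_{\ell+1}(X)\cap\{z\ge\ell-\lambda-\beta_0\}$ that contain a base. Each contains a small depot. Indeed, a base cube is the image of a cube of $X$ of height at least $\ell+1$, and the image of its supply path leads to a surviving depot within the component.

We make one tour per component, using this depot without its top two layers. The walk follows an Euler tour of the component. On first reaching a base, it performs (a) and (b) by two Euler tours, running up and down each column $O(1)$ times. For each column processed, it adds the new cells before removing the old ones. Thus all $Y_t$ are connected, lie in $\Omega$, and have at most $n+2$ cubes.

The depots are disjoint, each cell is visited $O(1)$ times, and each visited cell stays within distance three of the configuration. So this is a round, and Lemma 5 applies. ∎

**Moves per cube.** We can now assemble the first algorithm.

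**Theorem 11.** *Let $d\ge2$, let $\mathcal C$ be a configuration, let $o$ be a cell, and let $\Omega$ be a box with sides at least $\beta$ that contains both. Then $\mathcal C$ can be reconfigured in place into $\mathcal Q$ so that the cube starting at $c$ makes $O(|c-o|+1)$ moves.*

*Proof.* Let $o=0$. If $n=O(1)$, then $O(1)$ moves suffice to change the shape or to translate it by one step, and the claim follows.

Otherwise apply Lemmas 6 and 9. Then apply Lemma 10 with $\ell_0=0$ once in each of the $2d$ directions. A move displaces a cube by at most two. By induction over these phases, the cube starting at $c$ makes $O(|c|+1)$ moves and stays within distance $O(|c|+1)$ of the origin.

After compression in direction $e$, every cube $c$ with $c\cdot e>0$ has a cube at $c-e$. Later compressions preserve this property. A perpendicular one preserves inclusion between columns, and the opposite one never empties a cell with $c\cdot e\ge0$. So we reach a finished configuration $X\subseteq\Omega$.

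While $X\ne\mathcal Q$, let $c$ be the last cube of $X$ in the canonical order, and let $v$ be the first cell of $\mathcal Q\setminus X$. Both $X-c$ and $X-c+v$ are finished, and $X-c$ lies within $L_\infty$-distance $\|c\|_\infty$ of the origin. We let $c$ walk to $v$ on the surface of $X-c$.

Every nonempty section of $X-c$ parallel to two axes is a finished planar set. It is orthogonally convex, and its boundary is a simple closed curve of length $O(|c|)$. A cube can follow this curve by slides and convex transitions.

From any empty cell adjacent to $X-c$, use a vertical section to reach the top of a column with one horizontal coordinate zero. Repeating this for the other horizontal coordinates leads to the top of the column through the origin. Both $c$ and $v$ are joined to that cell in this way, so the walk takes $O(|c|)$ moves. No other cube moves, and the cube placed at $v$ never moves again. ∎

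The bound is tight for every cube that is not already close to the target. If $\mathcal Q\subseteq B(o,r)$ and $|c-o|\ge2r$, then the cube at $c$ needs at least $|c-o|/4$ moves in any reconfiguration into $\mathcal Q$.

Since $\mathcal Q$ depends only on $n$, $o$, and $\Omega$, we can run the algorithm forward on one input and backward on another.

**Corollary 12.** *Let $\mathcal C$ and $\mathcal C'$ be configurations of $n$ cubes, and let $\Omega$ be a box with sides at least $\beta$ that contains them and a cell $o$. Then $\mathcal C$ can be reconfigured in place into $\mathcal C'$ so that a cube that starts at $s$ and ends at $t$ makes $O(|s-o|+|t-o|+1)$ moves.*

**Total number of moves.** If $\mathcal C$ is nearly canonical already, its sum of coordinates greatly overestimates the work. Let
$$E=\min_{\pi}\sum_{c\in\mathcal C}|c-\pi(c)|,$$
where $\pi$ ranges over the bijections from $\mathcal C$ to $\mathcal Q$.

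**Theorem 13.** *In the setting of Theorem 11, every reconfiguration of $\mathcal C$ into $\mathcal Q$ has at least $E/2$ moves, and there is an in-place one with $O(E)$ moves.*

*Proof.* The lower bound holds because a move displaces a cube by at most two. For the upper bound, assume $E\ge1$. The case $n=O(1)$ is handled as before.

Let $Q_0$ be the largest box of the form $\{c\in\Omega:\|c-o\|_\infty\le r\}$ inside $\mathcal Q$. For large $n$, its sides are at least $\beta$. Let $\varphi$ map each cell to the nearest cell of $Q_0$. Every $c\in\mathcal Q$ is joined to $\varphi(c)$ by a path of length at most $d$ in $\mathcal Q$, on which $\varphi$ is constant.

Let $Z$ consist of the cubes $c\in\mathcal C$ for which $\varphi(c)$ is within distance $d\beta$ of $\varphi(\mathcal C\,\triangle\,\mathcal Q)$. Since $|\mathcal C\,\triangle\,\mathcal Q|\le2E$, we have
$$|Z|+\sum_{c\in Z}|c-\varphi(c)|=O(E). \tag{2}$$

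First assume $Z\ne\mathcal C$. Consider adjacent cubes $c\in Z$ and $y\in\mathcal C\setminus Z$. The sets $\mathcal C$ and $\mathcal Q$ agree on the fibers of $\varphi$ through $c$ and $y$. Hence $c$ and $y$ are also joined through these fibers and the edge between $\varphi(c)$ and $\varphi(y)$. So the graph $G$ obtained from the adjacency graph of $\mathcal C$ by deleting all edges between $Z\setminus Q_0$ and $\mathcal C\setminus Z$ is connected.

Moreover, $\varphi(y)$ lies in a box of side $\beta$ inside $Q_0\cap\mathcal C$. Every component of $Z$ has such a pair $c,y$, and thus has a depot at constant distance along the configuration.

We construct a virtual schedule in two stages. In the first stage, the guide tours each component of $Z$ from its depot, once for each face of $Q_0$. It applies Lemma 8 to the components of $G$ beyond that face that it meets; these consist only of cubes of $Z$. This moves every $c\in Z$ to $\varphi(c)$, and by (2) the route has length $O(E)$. Afterwards the support lies in $\mathcal Q$.

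Keep one virtual cube on each occupied cell. By the triangle inequality, the other virtual cubes can be matched to the empty cells of $\mathcal Q$ at total distance $O(E)$. In the second stage, the guide tours the image of each component again. It carries each spare cube toward its assigned cell along a monotone path in $\mathcal Q$. Such a path exists: go through the coordinatewise median of the two ends and $o$.

The guide leaves the cube at the first empty cell on the path and returns. If that cell was assigned to another cube, the other cube inherits the original destination. The cost of the matching drops by at least the length of the trip, so this stage also has length $O(E)$. The virtual cubes end on distinct cells of $\mathcal Q$. Lemmas 7 and 5 turn the schedule into $O(E)$ moves.

If $Z=\mathcal C$, then $n=O(E)$ by (2), and we can afford to build a depot. Apply Lemmas 6 and 9. Then apply Lemma 10 at each face of the box obtained by shrinking $Q_0$ by $\beta_1$ on all sides. The cube starting at $c$ makes $O(|c-\varphi(c)|+1)$ moves, which is $O(E)$ in total. The large depot ends up meeting the shrunken box, so it lies in $Q_0$. The new configuration has matching distance $O(E)$ from $\mathcal Q$. We run the two stages from this depot, with $Z$ the whole configuration and $G$ its adjacency graph. ∎

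Both algorithms use only graph traversals, bipartite matchings, and searches of constant size. They run in time polynomial in $n$ and the side lengths of $\Omega$.

## 4 Conclusion

Amortization is not needed for sum-of-coordinates bounds: each cube can be held to a number of moves proportional to its own distance from an arbitrary center. For the canonical target, the optimal total number of moves equals the matching distance up to a constant factor.

Our constants are large, and the two guarantees come from different schedules. We do not know whether one schedule achieves both, or whether either can be achieved with only one cube outside the bounding box. Theorem 13 also compares only with reconfigurations into $\mathcal Q$, not with the cheapest finished target.

A further question concerns configurations that are similar but far from compact. Suppose that two configurations have a bijection that displaces every cube by at most $\delta\ge1$. Can one be reconfigured into the other with $O(\delta)$ moves per cube?
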